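\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}} \def\sL{{\mathfrak L}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dN{{\mathbb N}} \def\dR{{\mathbb R}}
\def\cA{{\mathcal A}} \def\cH{{\mathcal H}} \def\cR{{\mathcal R}}
\def\bB{{\mathbf B}}
\def\f{\varphi}
\def\uphar{{\upharpoonright\,}}
\def\ran{{\rm ran\,}}
\def\dom{{\rm dom\,}}
\def\cran{{\rm \overline{ran}\,}}

\begin{document}

\title[The Van Daele--Schm\"udgen theorem]
{The Van Daele--Schm\"udgen theorem,\\ one vector at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
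Let $\cR$ be a dense non-closed operator range in a separable Hilbert space.
Refining results of Van Daele and Schm\"udgen, Arlinski\u{\i} and Zagrebnov
found a continuum of subspaces $\sM$ with
$\sM\cap\cR=\sM^\perp\cap\cR=\{0\}$. We prove this by a short induction that
uses nothing deeper than the bounded inverse theorem. Von Neumann's theorem on
domains, on which their proof rests, becomes a corollary. The same induction
splits every unbounded closed densely defined operator $T$, in continuum many
ways, into closed densely defined restrictions $T_1,T_2$ with
$\dom T_1\dotplus\dom T_2=\dom T$ and $\dom(T^*T_k)=\{0\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Int}

All Hilbert spaces in this note are complex and separable. A \textit{subspace}
is a closed linear manifold, and $P_\sM$ is the orthogonal projection onto the
subspace $\sM$. The signs $\dotplus$, $\oplus$, $\ominus$ stand for the direct
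sum, the orthogonal sum and the orthogonal difference. We write $\bB(\cH,\sH)$
for the bounded operators from $\cH$ to $\sH$, and $\bB_0^+(\cH)$ for the
bounded non-negative self-adjoint operators in $\cH$ with trivial kernel. An
operator $T$ has domain $\dom T$, kernel $\ker T$ and range $\ran T$ with
closure $\cran T$; its restriction to $\sD$ is $T\uphar\sD$. If $T$ is closed,
$\cH_T$ denotes the Hilbert space $\dom T$ with the \textit{graph inner product}
\[
(f,g)_T:=(f,g)+(Tf,Tg).
\]

\smallskip

By a theorem of J.~von Neumann \cite[Satz 18]{Neumann}, every unbounded
self-adjoint operator is unitarily equivalent to one whose domain meets its own
only in zero. A.~Van Daele \cite{Daele}, \cite{Daele2} found a related
phenomenon: an injective non-negative self-adjoint operator with unbounded
inverse maps two suitable orthogonal linear manifolds onto dense ones.
K.~Schm\"udgen then obtained the following.

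\begin{theorem}[{\cite[Theorems 5.1, 5.2]{schmud}}]\label{Sch}
Let $T$ be an unbounded closed densely defined operator in $\cH$.
\begin{enumerate}
\item Some subspace $\sM$ satisfies
$\sM\cap\dom T=\sM^\perp\cap\dom T=\{0\}$.
\item If $T$ is self-adjoint, it has closed densely defined restrictions
$T_1,T_2$ with $\dom T_1\cap\dom T_2=\{0\}$ and
$\dom T_1^2=\dom T_2^2=\{0\}$.
\end{enumerate}
\end{theorem}

Brasche and Neidhardt \cite{BraNeidh} extended (2) to symmetric operators.
Yu.~Arlinski\u{\i} and V.A.~Zagrebnov sharpened both parts. Their main theorem
and its principal application are as follows; we use the numbering of the arXiv
version of \cite{AZ}.

\begin{theorem}[{\cite[Theorem 3.7]{AZ}}]\label{AZ1}
If $A\in\bB_0^+(\cH)$ is not surjective, then continuum many subspaces
$\sM\subset\cH$ satisfy
\[
\sM\cap\ran A^{1/2}=\sM^\perp\cap\ran A^{1/2}=\{0\}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.31, 3.32]{AZ}}]\label{AZ2}
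An unbounded closed densely defined symmetric operator $T$ has infinitely many
pairs $\langle T_1,T_2\rangle$ of closed densely defined restrictions with
\[
\dom T_1\dotplus\dom T_2=\dom T,\qquad
\dom(T^*T_k)=\dom T_k^2=\{0\},\quad k=1,2.
\]
\end{theorem}

According to \cite{AZ}, the arguments of Van Daele and Schm\"udgen use spectral
decompositions together with Fourier series or analytic functions. The proof of
Theorem \ref{AZ1} in \cite{AZ} starts from von Neumann's theorem, produces
subspaces by Douglas factorisation and parallel addition, and shows by a
separate computation that they are distinct. Much of the difficulty then lies in
von Neumann's theorem. Its standard proof, due to Dixmier \cite{Dix},
\cite[Theorem 3.6]{FW}, uses the spectral theorem to enlarge the given range to
a model one, which still has to be treated. Ter Elst and Sauter \cite{ES} treat
the model by a category argument of R.B.~Israel in the unitary group.

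Closest in spirit to the present note is the work of Fonf, Lajara, Troyanski and
Zanco \cite{FLTZ}. In a separable Banach space they construct subspaces that
avoid an operator range and have dense image in the range of a given operator.
They deduce a version of Theorem \ref{Sch}(1) in which $\sM$ contains a
prescribed subspace; see Remark \ref{prescribed}. (Our description of
\cite{FLTZ} is based on its abstract.)

The proof given here rests on two observations about a bounded operator $C$ with
dense non-closed range.
\begin{enumerate}
\item If $x\notin\ran C^*$, then the restriction of $C$ to $\{x\}^\perp$ again
has dense non-closed range.
\item Such an $x$ can be found with $Cx$ in any given non-empty open set.
\end{enumerate}
Repeating this step produces an \textit{orthogonal sequence with dense image},
and the required subspaces are obtained from its subsequences. There is no
spectral decomposition, no model and no estimate, and von Neumann's theorem is
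not assumed. The subspaces are indexed by subsets of $\dN$, so they are visibly
distinct.

The ingredients are classical. The passage from trivial intersections to dense
images appears in \cite[Remark 1.5]{AZ}. Observation (1) is a form of the fact
that a discontinuous functional has dense kernel. Choosing vectors successively
in subspaces of finite codimension is familiar from Mazur's construction of
basic sequences and from the theory of quasi-complements, cf.\ \cite{Mackey}.
Our contribution is to show that these ingredients already suffice.

The note is organised as follows. Section \ref{Prel} records some textbook
facts. Theorem \ref{AZ1} is proved in Section \ref{triv}, together with the
chains of subspaces of \cite[Theorem 3.9]{AZ}. Section \ref{Appl} gives von
Neumann's theorem and Theorems \ref{Sch} and \ref{AZ2}. Section \ref{Prod},
which none of these proofs needs, verifies the supplementary assertions that
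accompany Theorem \ref{AZ2} in \cite{AZ}. We do not discuss the lifting problem
or the semigroup limits also studied there.

\section{Preliminaries}\label{Prel}

\subsection{Dense images}
We consider operators $C\in\bB(\cH,\sH)$ such that
\begin{equation}\label{C}
\cran C=\sH,\qquad \ran C\ne\sH .
\end{equation}
For such $C$ the adjoint $C^*$ is injective. If $\sM$ is a subspace of $\cH$,
then $h\perp C\sM$ means that $C^*h\in\sM^\perp$. Therefore
\begin{equation}\label{dual}
\overline{C\sM}=\sH\iff \sM^\perp\cap\ran C^*=\{0\}.
\end{equation}

\subsection{Operator ranges}\label{ranges}
An \textit{operator range} in $\cH$ is the range of a bounded operator from some
Hilbert space into $\cH$. If $A$ is as in Theorem \ref{AZ1}, then $C=A^{1/2}$
satisfies \eqref{C}, since it is self-adjoint and injective and its square is
not surjective. In particular, $\ran A^{1/2}=\ran C^*$ is not closed.

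In fact, every non-closed operator range $\cR$ equals $\ran C^*$ for some $C$
satisfying \eqref{C}. Write $\cR=\ran B$, where $B\in\bB(\sH,\cH)$ may be
assumed injective after restriction to $(\ker B)^\perp$. Then $C=B^*$ has dense
range. It is not surjective, because the adjoint of a surjection has closed
range.

If $T$ is closed and unbounded, then $\dom T$ is the range of the embedding
$\cH_T\to\cH$, and it is not closed by the closed graph theorem.

\subsection{The extreme non-negative extensions}\label{FK}
The following is used only in Section \ref{Prod}; see \cite{Ka}, \cite{Kr}. Let
$\cA$ be a densely defined non-negative symmetric operator. Its
\textit{Friedrichs extension} $\cA_{\rm F}$ is the self-adjoint operator
associated with the closure of the form $(\cA u,v)$. Its \textit{Kre\u{\i}n
extension} $\cA_{\rm K}$ is the smallest non-negative self-adjoint extension in
the sense of forms. If $T$ is closed and densely defined, then $TT^*$ is the
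self-adjoint operator associated with the closed form $(T^*u,T^*v)$ on
$\dom T^*$.

\section{Main results}\label{Main}

\subsection{Subspaces that avoid an operator range}\label{triv}
We begin with a single step of the construction.

\begin{lemma}\label{step}
Let $C\in\bB(\cH,\sH)$ satisfy \eqref{C}, and let $V\subset\sH$ be open and
non-empty. Then there is $x\in\cH$ such that $Cx\in V$ and
$C\uphar(\cH\ominus\dC x)$ again satisfies \eqref{C}.
\end{lemma}

\begin{proof}
The injective operator $C^*$ is not surjective, for otherwise it would be
boundedly invertible, and so would $C$. Thus $\ran C^*$ is a proper linear
manifold in $\cH$ and has no interior points. The set $C^{-1}(V)$ is open and
non-empty, so it contains a vector $x\notin\ran C^*$. Then
$\dC x\cap\ran C^*=\{0\}$, and $C(\cH\ominus\dC x)$ is dense by \eqref{dual}. It
differs from $\sH$ because it lies in $\ran C$.
\end{proof}

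\begin{proposition}\label{split}
Let $C\in\bB(\cH,\sH)$ satisfy \eqref{C}. Then there is an orthogonal
decomposition $\cH=\bigoplus_{j\in\dN}\cH_j$ such that every $C\cH_j$ is dense
in $\sH$. In particular, $\cH_j\ne\{0\}$ for all $j$.
\end{proposition}

\begin{proof}
Fix a countable base of non-empty open sets of $\sH$. Let $(j_n,V_n)$,
$n\in\dN$, list all pairs consisting of a natural number and a member of this
base. Start with $\sL_0:=\cH$ and apply Lemma \ref{step} successively to
$C\uphar\sL_{n-1}\in\bB(\sL_{n-1},\sH)$ and $V_n$. This gives
\[
x_n\in\sL_{n-1},\qquad Cx_n\in V_n,\qquad \sL_n:=\sL_{n-1}\ominus\dC x_n,
\]
where $C\uphar\sL_n$ satisfies \eqref{C}, so that the process continues. The
vectors $x_n$ are pairwise orthogonal. Hence so are the subspaces
\[
\cH_j:=\overline{\rm span}\,\{x_n:\ j_n=j\},\qquad j\in\dN,
\]
and each $C\cH_j$ meets every member of the base. Finally, add to $\cH_1$ the
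orthogonal complement of all the $x_n$.
\end{proof}

Denote by $\Sigma$ the set of all non-empty proper subsets of $\dN$, and put
$S':=\dN\setminus S$. Theorem \ref{AZ1} is the case $\cR=\ran A^{1/2}$ of the
next statement.

\begin{theorem}\label{main}
For every non-closed operator range $\cR$ in $\cH$ there are continuum many
subspaces $\sM$ with
\begin{equation}\label{zero}
\sM\cap\cR=\sM^\perp\cap\cR=\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\cR=\ran C^*$ as in Section \ref{ranges}; for Theorem \ref{AZ1} take
$C=A^{1/2}$. Proposition \ref{split} and \eqref{dual} give
\begin{equation}\label{dec}
\cH=\bigoplus_{j\in\dN}\cH_j,\qquad \cH_j\ne\{0\},\qquad
\cH_j^\perp\cap\cR=\{0\}.
\end{equation}
The subspaces $\sM_S:=\bigoplus_{j\in S}\cH_j$, $S\in\Sigma$, are pairwise
distinct. They satisfy \eqref{zero}, since $\sM_S\subset\cH_j^\perp$ for
$j\in S'$ and $\sM_S^\perp\subset\cH_j^\perp$ for $j\in S$.
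\end{proof}

In \cite{AZ} such subspaces are also arranged into a chain and into a strongly
continuous family. Both can be read off from \eqref{dec}, the second even with
norm continuity.

\begin{corollary}\label{chain}
Among the subspaces satisfying \eqref{zero} there are
\begin{enumerate}
\item an increasing sequence $\{\sN_k\}$ such that
$\bigcap_k\sN_k^\perp=\{0\}$ and $P_{\sN_k}\to I$ strongly;
\item pairwise distinct $\sM(t)$, $t\in\dR$, such that $P_{\sM(t)}$ is norm
continuous in $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $\sN_k:=\cH_1\oplus\dots\oplus\cH_k$. For (2) choose unit vectors
$u\in\cH_3$, $v\in\cH_4$ and put $\sM(t):=\cH_1\oplus\dC(u+tv)$. Then
$\sM(t)\subset\cH_2^\perp$ and $\sM(t)^\perp\subset\cH_1^\perp$.
\end{proof}

\begin{remark}\label{prescribed}
For non-closed $\cR$ we also recover the Hilbert space result of \cite{FLTZ}:
a subspace $\sN$ with $\sN\cap\cR=\{0\}$ is contained, with infinite
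codimension, in some $\sM$ satisfying \eqref{zero}. Indeed, by \eqref{dual} the
operator $C\uphar\sN^\perp$ satisfies \eqref{C}. Decompose
$\sN^\perp=\bigoplus_j\cH_j$ by Proposition \ref{split} and take
$\sM:=\cH\ominus\cH_1$.
\end{remark}

\subsection{Domains and restrictions of unbounded operators}\label{Appl}
With $\cR=\dom T$, Theorem \ref{main} gives Theorem \ref{Sch}(1). With the same
choice, the next corollary gives von Neumann's theorem in the refined forms
discussed in \cite{AZ}. The argument for $J$ is that of
\cite[Proposition 3.1]{AZ}.

\begin{corollary}\label{vN}
Let $\cR$ be a non-closed operator range in $\cH$. Then $J\cR\cap\cR=\{0\}$ for
continuum many self-adjoint unitary operators $J$. There is also a norm
continuous unitary group $\{U_t\}_{t\in\dR}$ with $U_t\cR\cap\cR=\{0\}$ for all
$t\ne0$.
\end{corollary}

\begin{proof}
Let $J:=2P_\sM-I$ with $\sM$ as in \eqref{zero}. If $f,Jf\in\cR$, then
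$f+Jf\in\sM\cap\cR$ and $f-Jf\in\sM^\perp\cap\cR$, so $f=0$.

Using \eqref{dec}, put $U_t:=\sum_j e^{it/j}P_{\cH_j}$. If $f,U_tf\in\cR$, then
$U_tf-e^{it/j}f\in\cH_j^\perp\cap\cR=\{0\}$ for every $j$. For $t\ne0$ the
numbers $e^{it/j}$ are not all equal, so $f=0$.
\end{proof}

To obtain restrictions of $T$, we apply Proposition \ref{split} in the space
$\cH_T$. The pairs $\langle T_S,T_{S'}\rangle$ below prove Theorems \ref{AZ2}
and \ref{Sch}(2).

\begin{theorem}\label{restr}
Let $T$ be an unbounded closed densely defined operator in $\cH$. It has
pairwise distinct closed densely defined restrictions $T_S$, $S\in\Sigma$, such
that
\begin{enumerate}
\item $\dom T=\dom T_S\dotplus\dom T_{S'}$, the sum being orthogonal in $\cH_T$;
\item $\dom(T^*T_S)=\dom T_S\cap\dom(T^*T)=\{0\}$;
\item if $T$ is symmetric, then $\dom T_S^2=\dom(TT_S)=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The embedding $\cH_T\to\cH$ satisfies \eqref{C}. By Proposition \ref{split},
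$\cH_T=\bigoplus_j\sD_j$, where each $\sD_j$ is dense in $\cH$. Let $T_S$ be the
restriction of $T$ to the subspace $\bigoplus_{j\in S}\sD_j$ of $\cH_T$. These
operators are closed, densely defined and distinct, and (1) holds.

The first equality in (2) follows from $T_S\subset T$. Let
$f\in\dom T_S\cap\dom(T^*T)$ and $h:=f+T^*Tf$. Then $(h,g)=(f,g)_T=0$ for all
$g$ in the dense set $\dom T_{S'}$. Hence $h=0$, and $(f,f)_T=(h,f)=0$. This
proves (2). For symmetric $T$ we have $T_S^2\subset TT_S\subset T^*T_S$, which
gives (3).
\end{proof}

\begin{remark}
A partition of $\dN$ into $n\ge2$ non-empty sets splits $\dom T$ into the
domains of $n$ such restrictions. The sets $\{1,\dots,k\}$ and their complements
give an increasing and a decreasing sequence of restrictions, and the domains in
the latter have trivial intersection. These are the families of
\cite[Theorem 3.33]{AZ}.
\end{remark}

\subsection{Products in the opposite order}\label{Prod}
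When $T$ has a bounded inverse on its range, \cite[Theorems 3.31, 3.32]{AZ} also
describe the operators $T_kT^*$. The description does not depend on how the
restrictions were constructed.

\begin{proposition}
Let $T$ be closed and densely defined, with $\|Tf\|\ge c\|f\|$ on $\dom T$ for
some $c>0$. Let $T_1,T_2$ be closed densely defined restrictions of $T$ such
that $\dom T=\dom T_1\dotplus\dom T_2$, and put $\cA_k:=T_kT^*$, $k=1,2$. Then
\begin{enumerate}
\item $\cA_k$ is densely defined and non-negative, and $(\cA_k)_{\rm F}=TT^*$;
\item $\cA_k^*=TT_k^*$;
\item $(\cA_k)_{\rm K}=T_kT_k^*$;
\item $\dom\cA_1\cap\dom\cA_2=\ker T^*$ and
$\dom\cA_1+\dom\cA_2=\dom(TT^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The range of $T$ is closed, and the bounded operator
$G:=(T^{-1}P_{\ran T})^*$ satisfies $T^*G=I$. Hence $\cA_kG\f=T_k\f$ for
$\f\in\dom T_k$.

(1) Given $u\in\dom T^*$, choose $\f_n\in\dom T_k$ with $\f_n\to T^*u$. The
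vectors $u_n:=u+G(\f_n-T^*u)$ tend to $u$, and $T^*u_n=\f_n$. So $\dom\cA_k$ is
a core of $T^*$. On this core $(\cA_ku,v)=(T^*u,T^*v)$, and (1) follows.

(2) Clearly $TT_k^*\subset\cA_k^*$. Let $x\in\dom\cA_k^*$. Since
$\ker T^*\subset\ker\cA_k$, the vector $\cA_k^*x$ lies in
$(\ker T^*)^\perp=\ran T$; say $\cA_k^*x=Tg$. For $\f\in\dom T_k$ we get
$(T_k\f,x)=(G\f,Tg)=(\f,g)$. Thus $T_k^*x=g$ and $\cA_k^*x=TT_k^*x$.

(3) Since $T^*\subset T_k^*$, the operator $T_kT_k^*$ is a non-negative
self-adjoint extension of $\cA_k$. Let $Q$ be any such extension and
$x\in\dom Q^{1/2}$. For $\f\in\dom T_k$ we have
$\|Q^{1/2}G\f\|^2=(T_k\f,G\f)=\|\f\|^2$, whence
\[
|(T_k\f,x)|=|(Q^{1/2}G\f,Q^{1/2}x)|\le\|\f\|\,\|Q^{1/2}x\|.
\]
So $x\in\dom T_k^*$ and $\|T_k^*x\|\le\|Q^{1/2}x\|$, that is,
$T_kT_k^*\le Q$.

(4) The first equality follows from $\dom T_1\cap\dom T_2=\{0\}$. For the
second, note that $\cA_k\subset TT^*$. Conversely, if $T^*u=\f_1+\f_2$ with
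$\f_k\in\dom T_k$, then $G\f_1\in\dom\cA_1$ and $u-G\f_1\in\dom\cA_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
Yu.~Arlinski\u{\i} and V.A.~Zagrebnov, \textit{Around the Van
Daele--Schm\"udgen theorem}, Integr. Equ. Oper. Theory \textbf{81} (2015),
53--95; arXiv:1312.6502.

\bibitem{BraNeidh}
J.~Brasche and H.~Neidhardt, \textit{Has every symmetric operator a closed
restriction whose square has a trivial domain?}, Acta Sci. Math. (Szeged)
\textbf{58} (1993), 425--430.

\bibitem{Dix}
J.~Dixmier, \textit{\'Etude sur les vari\'et\'es et les op\'erateurs de Julia},
Bull. Soc. Math. France \textbf{77} (1949), 11--101.

\bibitem{ES}
A.F.M.~ter Elst and M.~Sauter, \textit{Nonseparability and von Neumann's theorem
for domains of unbounded operators}, J. Oper. Theory \textbf{75} (2016),
367--386.

\bibitem{FW}
P.A.~Fillmore and J.P.~Williams, \textit{On operator ranges}, Advances in Math.
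\textbf{7} (1971), 254--281.

\bibitem{FLTZ}
V.P.~Fonf, S.~Lajara, S.~Troyanski and C.~Zanco, \textit{Operator ranges and
quasicomplemented subspaces of Banach spaces}, Studia Math. \textbf{246} (2019),
203--216.

\bibitem{Ka}
T.~Kato, \textit{Perturbation theory for linear operators}, Springer-Verlag,
Berlin, 1966.

\bibitem{Kr}
M.G.~Kre\u{\i}n, \textit{The theory of selfadjoint extensions of semibounded
Hermitian transformations and its applications, I}, Mat. Sbornik \textbf{20}
(1947), 431--495 (in Russian).

\bibitem{Mackey}
G.W.~Mackey, \textit{Note on a theorem of Murray}, Bull. Amer. Math. Soc.
\textbf{52} (1946), 322--325.

\bibitem{Neumann}
J.~von Neumann, \textit{Zur Theorie der unbeschr\"ankten Matrizen}, J. Reine
Angew. Math. \textbf{161} (1929), 208--236.

\bibitem{schmud}
K.~Schm\"udgen, \textit{On domains of powers of closed symmetric operators},
J. Oper. Theory \textbf{9} (1983), 53--75.

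\bibitem{Daele}
A.~Van Daele, \textit{On pairs of closed operators}, Bull. Soc. Math. Belg.
S\'er.~B \textbf{34} (1982), 25--40.

\bibitem{Daele2}
A.~Van Daele, \textit{Dense subalgebras of left Hilbert algebras}, Can. J. Math.
\textbf{34} (1982), 1245--1250.

\end{thebibliography}
\end{document}
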